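\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Sanov's bound on complements of arbitrary balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sanov's theorem expresses the probability that an empirical distribution leaves a ball through the minimum KL-divergence on the complement of the ball, but only in the limit of large samples. At a finite sample size $n$ one can cover the complement by convex sets and add up their Sanov bounds $e^{-nD}$. We show that the best bound of this kind is always essentially exact. For every distribution, sample size, norm and radius, it is at most a constant times the true probability, once the radius is multiplied by $1+\eps$ and increased by a constant times the expected deviation. The constants depend on $\eps$ alone. Versions hold for arbitrary convex sets and for signed empirical processes without moment assumptions. An application to dependent samples is given.
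\end{abstract}

\section{Introduction}

\subsection{Sanov's theorem at a finite sample size}

Let $\hat Q_n$ be the empirical distribution of $n$ independent draws from $Q$, and let $J_n=\|\hat Q_n-Q\|$ be its deviation in some norm. By Sanov's theorem \cite{Sanov}, $\Pb(J_n>v)$ decays like $e^{-nD^*(v,Q)}$, where
\[
D^*(v,Q)=\inf\{D(P\Vert Q):\|P-Q\|>v\}
\]
and $D$ is the Kullback--Leibler divergence. Berend, Harremo\"es and Kontorovich \cite{BHK} analysed $D^*$ for the $L_1$ norm and used it to judge the sharpness of concentration inequalities for $J_n$.

This describes a limit in which $Q$, the norm and $v$ stay fixed. At a given $n$ it can be badly wrong, even for $v$ far above $\E J_n$. For example, let $3\le\ell\le n$, let $\Omega_0$ be a set of $N\ge\ell$ equiprobable letters of total mass $1/n$, and take the seminorm
\[
\|\nu\|=n\max\{|\nu(S)|:S\subseteq\Omega_0,\ |S|\le\ell\}.
\]
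Then $\E J_n\le2$. Also $J_n>\ell/2$ whenever $\ell$ draws fall in $\Omega_0$, an event whose probability does not depend on $N$. Yet $D^*(v,Q)\to\infty$ as $N\to\infty$, for every $v>0$.

The method of types corrects $e^{-nD^*}$ by a factor that is useless on large alphabets. Concentration inequalities \cite{McD,T96,Bou,Mar} do not involve the alphabet size, but they are upper bounds which in general have no matching lower bound. Our aim is a form of Sanov's theorem that is two-sided, free of the dimension, and valid for every $n$.

Throughout, $\Omega$ is a finite alphabet and $Q$ is a distribution of full support on it. No constant depends on $\Omega$ or $Q$. We write $Pf=\sum_\omega P(\omega)f(\omega)$. A \emph{type} is a possible value of $\hat Q_n$. A \emph{gauge} $\|\cdot\|$ is a finite, nonnegative, convex and positively homogeneous function on signed measures of total mass zero. It need not be symmetric.

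\subsection{Covers}

For a closed convex set $K$ of distributions, Csisz\'ar \cite{Cs84} showed that $\Pb(\hat Q_n\in K)\le e^{-nD(K\Vert Q)}$ for every $n$, where $D(K\Vert Q)=\inf_{P\in K}D(P\Vert Q)$. For a half-space this is Chernoff's bound. For an arbitrary set $A$ of distributions, define
\[
\cS_n(A)=\inf\sum_j e^{-nD(K_j\Vert Q)},
\]
where the infimum is over countable families of closed convex sets $K_j$ that cover the types in $A$. Clearly
\begin{equation}\label{eq:union}
\Pb(\hat Q_n\in A)\le\cS_n(A)\le1 .
\end{equation}
We abbreviate $\cS_n(\{P:\|P-Q\|>v\})$ to $\cS_n(v)$. The $L_1$ inequality of Weissman et al.\ \cite{Wei} comes from covering by the half-spaces that bound the ball. In the example above that cover is very poor, while for $v\ge1$ the single half-space $\{P:P(\Omega_0)\ge v/n\}$ is a cover whose contribution stays bounded in $N$. The question is whether a good cover always exists.

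Questions of this kind originate with Talagrand. The majorizing measure theorem \cite{T87} implies that the event that a Gaussian supremum exceeds a large multiple of its mean is covered by half-spaces of total measure at most $1/2$ \cite[Theorem 2.12.2]{Tbook}. Talagrand proved the analogue for classes of sets \cite{T06}. Park and Pham \cite{PP} settled his conjecture for \emph{positive} selector and empirical processes, and Bednorz, Martynek and Meller \cite{BMM} simplified and extended their proof. For positive selector processes, Pham \cite{Pham} lowered the multiple of the mean to $1+\eps$, at the price of evaluating the cover at a smaller sampling density. The decomposition theorem for empirical processes (\cite{BM}, \cite[Theorem 6.8.3]{Tbook}) reduces symmetric centred classes to positive ones. With \cite{PP} it gives a cover of constant total weight at a large multiple of the mean, and we regard that case as known.

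These results lose a constant factor in the radius or in the sample size, so they do not see Sanov's exponent. The theorems below compare the cover with the tail probability itself, however small, and lose only $1+\eps$ in the radius. They also need neither positivity nor symmetry.

\section{Main results}

\begin{thm}\label{thm:ball}
For every $\eps>0$ there is a $C=C(\eps)$ such that, for all $\Omega$, $Q$, $n$, all gauges and all $v>0$,
\[
\frac1C\,\cS_n\big((1+\eps)v+C\,\E J_n\big)\;\le\;\Pb(J_n>v)\;\le\;\cS_n(v).
\]
\end{thm}

Put $D_n(v)=-\frac1n\ln\cS_n(v)$. If everything but $n$ is fixed, then $D_n(v)\to D^*(v,Q)$, as one sees by covering with single types. If instead the alphabet, the distribution, the gauge and the radius all vary with $n$, subject only to $\E J_n=o(v_n)$, then for each $\eps>0$
\[
nD_n(v_n)\le-\ln\Pb(J_n>v_n)\le nD_n((1+\eps)v_n)+O(1).
\]
Thus $D_n$ is the finite-sample replacement for $D^*$. If a constant dilation is allowed, the expectation can be dropped.

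\begin{thm}\label{thm:convex}
There is a universal constant $L$ such that:
\begin{enumerate}
\item[(a)] For every seminorm and every $v>0$, we have $\cS_n(Lv)\le L\,\Pb(J_n>v)$.
\item[(b)] If $K$ is a convex set containing at least one type and $\bar Q=\E[\hat Q_n\mid\hat Q_n\in K]$, then
\[
\cS_n\big(\{P:P\notin\bar Q+L(K-\bar Q)\}\big)\le L\,\Pb(\hat Q_n\notin K).
\]
\end{enumerate}
\end{thm}

Both theorems follow from a statement about arbitrary empirical processes.

\begin{thm}\label{thm:main}
For every $\eps>0$ there is a $C=C(\eps)\ge1$ with the following property. Let $\cF$ be a finite class of real functions on $\Omega$, put $Z(P)=\max_{f\in\cF}Pf$, and let $m>0$ satisfy
\begin{equation}\label{eq:hyp}
\Pb(Z(\hat Q_n)>m)\le10^{-3},\qquad \max_{f\in\cF}\Pb(\hat Q_nf<-m)\le10^{-3}.
\end{equation}
Then for all $t\ge Cm$,
\[
\cS_n(\{P:Z(P)>(1+\eps)t\})\le C\,\Pb(Z(\hat Q_n)>t).
\]
\end{thm}

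The proof gives very large constants, and the covers are not constructed efficiently. Its plan is to split a sample on which $Z$ is large into its $k$ largest terms and the rest. The largest terms are covered by listing them, with a loss of $e^{O(k)}$. The rest is a large deviation of a bounded function, and only $e^{O(k)}$ such functions are essentially different. We choose $k$, depending on the sample, so that this deviation has exponent about $Bk$ for a large constant $B$. The extra $\eps t$ then pays for both losses.

\section{Proofs}

From now on $L$ denotes a universal constant that may change from line to line. A \emph{word} $x$ is a finite sequence of letters and $|x|$ is its length. We put $f[x]=\sum_if(x_i)$ and $P^\otimes(x)=\prod_iP(x_i)$. All sets of words are closed under permuting letters, and $x$ \emph{contains} $u$ if $u$ arises from $x$ by deleting and permuting letters. We write $X^l$ for a word of $l$ independent draws from $Q$, and $X=X^n$. The function $\theta_\tau$ clips a real number to $[-\tau,\tau]$. We often use the standard inequalities
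\begin{equation}\label{eq:gibbs}
P\xi\le D(P\Vert Q)+\ln Qe^{\xi},\qquad\quad \ln Qe^\xi\le Q\xi+2Q\xi^2\ \text{ if }|\xi|\le3 .
\end{equation}

It is convenient to describe covers by likelihood ratios. A \emph{certificate} is a pair $(P,w)$ consisting of a distribution and a weight $w>0$. It \emph{covers} the word $x$ if $wP^\otimes(x)\ge Q^\otimes(x)$. For a set $\cW$ of words, $\cost(\cW)$ is the infimum of the total weight of countably many certificates covering $\cW$. By Markov's inequality, $\Pb(X\in\cW)\le\cost(\cW)$.

\begin{lem}\label{lem:cert}
If $K$ is closed, convex and nonempty, one certificate of weight $e^{-nD(K\Vert Q)}$ covers all words of length $n$ with type in $K$. Moreover, $\cS_n(A)$ is the cost of the set of words of length $n$ with type in $A$.
\end{lem}
\begin{proof}
Let $P$ minimize $D(\cdot\Vert Q)$ on $K$. The Pythagorean inequality \cite{Cs75} gives $R\ln(P/Q)\ge D(K\Vert Q)$ for $R\in K$, which is the first claim. Conversely, the types of the words of length $n$ covered by $(P,w)$ lie in the closed convex set $\{R:nR\ln(P/Q)\ge\ln(1/w)\}$. On this set $nD(R\Vert Q)\ge\ln(1/w)$.
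\end{proof}

A certificate can be modified so as to list a few letters. For a set $\cU$ of words of length at most $n$, put
\[
\wt(\cU)=\sum_{j=0}^n\frac{(en)^j}{j!}\,\Pb(X^j\in\cU).
\]

\begin{lem}\label{lem:concat}
The set of words of length at most $n$ that split into a member of $\cU$ and a member of $\cW$ has cost at most $\wt(\cU)\cost(\cW)$. In particular, the set of those that contain a member of $\cU$ has cost at most $\wt(\cU)$.
\end{lem}
\begin{proof}
Let $u\in\cU$ have length $j$ and letter multiplicities $u_\omega$, and let $(P,w)$ cover $y$, where $|y|\le n-j$. Put $P_u(\omega)=(1-j/n)P(\omega)+u_\omega/n$. Since $(1-j/n)^{n-j}\ge e^{-j}$,
\[
P_u^\otimes(uy)\ge(en)^{-j}P^\otimes(y)\prod_\omega u_\omega!\,.
\]
So $uy$ is covered by $P_u$ with weight $w(en)^jQ^\otimes(u)/\prod_\omega u_\omega!$. Summing over $u\in\cU$ up to permutation gives $w\wt(\cU)$. For the last claim, note that $(Q,1)$ covers every word.
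\end{proof}

The next two lemmas produce lists of small weight. Both use the minimum fragments of Park and Pham \cite{PP}. The first is a variant of the key lemma of \cite{BMM} that allows negative values. Its potential $\Gamma_j$ is a reformulation of their threshold function.

\begin{lem}\label{lem:frag}
Let $\cH$ be a finite class of functions bounded above by $\sigma>0$, let $M\ge22$ be an integer, and let $b,s\ge0$. To each $W\in\Omega^{Mn}$ one can assign a set $\cU(W)$ of words so that:
\begin{enumerate}
\item[(i)] $\E\wt(\cU(X^{Mn}))\le2(4e/M)^s$.
\item[(ii)] Suppose $\max_{h\in\cH}h[W]\le b$ and $|x|\le n$. If some $h\in\cH$ has $h^-[W]\le b$ and $h^+[x]>4b+2\sigma s$, then $x$ contains a member of $\cU(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
For a word $z$ with $|z|\ge 2j$, define
\[
\Gamma_j(z)=\max_{h\in\cH}\Big\{h[z]-\tfrac12\big(\text{sum of the $2j$ largest values of $h^+$ on $z$}\big)\Big\}.
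\]
Let $\cU(W)$ consist of the words $u$ of length $j$, $s<j\le n$, such that
\[
\Gamma_j(Wu)>b+\sigma s\ge\Gamma_{j-1}(Wu')
\]
for every $u'$ obtained from $u$ by deleting one letter.

In the setting of (ii), the subword $u$ of $x$ on which $h>0$ satisfies $\Gamma_{|u|}(Wu)\ge\frac12h^+[x]-h^-[W]>b+\sigma s$. Take a shortest subword with $\Gamma_{|u|}(Wu)>b+\sigma s$. Since $\Gamma_{|u|}(Wu)\le b+\sigma|u|$, its length exceeds $s$, so it belongs to $\cU(W)$.

For (i), call a position of $z$ \emph{critical} if deleting it leaves a word $z'$ with $\Gamma_{j-1}(z')<\Gamma_j(z)$. Fix a maximizer $h$ for $\Gamma_j(z)$ and $2j$ positions carrying its largest values. Deleting any other position $i$ lowers $h[z]$ by $h(z_i)$. It also lowers the subtracted term by the average of the $(2j-1)$th and $(2j)$th largest values of $h^+$, which is at least $h(z_i)$. Hence at most $2j$ positions are critical. If $u\in\cU(W)$, the last $j$ positions of $Wu$ are all critical. By exchangeability, for independent $W=X^{Mn}$ and $u=X^j$ this has probability at most
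\[
\binom{2j}{j}\Big/\binom{Mn+j}{j}\le\frac{4^jj!}{(Mn)^j}.
\]
So the expected weight is at most $\sum_{j>s}(4e/M)^j$, and $4e/M<1/2$.
\end{proof}

The second lemma is sharp up to a factor exponential in the length of the words. Its first half is a moment argument in the spirit of \cite{T06}.

\begin{lem}\label{lem:few}
Let $1/\eps\ge20$ be an integer, $1\le k\le n$, $\cV\subseteq\Omega^k$ and $A\subseteq\Omega^n$. Suppose that $\Pb(uX^{n-k}\in A)\ge p>0$ for all $u\in\cV$. Then there is a set $\cU$ such that every word in $\cV$ contains a member of $\cU$, and
\[
\wt(\cU)\le e^{k/\eps}p^{-1-\eps}\,\Pb(X\in A).
\]
\end{lem}
\begin{proof}
Call a word \emph{good} if it contains a member of $\cV$, and let $E$ be the event that $X$ is good. Partition $E$ into events $E_I$, indexed by the $k$-subsets $I$ of positions, such that $X_I\in\cV$ on $E_I$. Put $\rho_I=\Pb(E_I\mid X_I)$ and $\rho=\sum_I\rho_I$. Then $\E\rho=\Pb(E)$ and $\E\rho\one_A(X)\ge p\,\Pb(E)$. For any set $U$ of positions, independence gives
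\[
\E[\rho\mid X_U]=\sum_{S\subseteq U}\ \sum_{I:I\cap U=S}\Pb(E_I\mid X_S)\le2^{|U|}.
\]
Each product $\rho_{I_1}\cdots\rho_{I_j}$ depends on at most $jk$ positions, so $\E\rho^{j+1}\le2^{jk}\E\rho^j$. With $d=1/\eps$ we get $\E\rho^{d+1}\le2^{kd(d+1)/2}\Pb(E)$. H\"older's inequality now yields
\begin{equation}\label{eq:good}
\Pb(E)\le2^{k(d+1)/2}p^{-1-\eps}\,\Pb(X\in A).
\end{equation}

For $W\in\Omega^n$, let $\cU(W)$ consist of the words $u$, $0\le|u|\le k$, such that $Wu$ is good but ceases to be good when any letter of $u$ is deleted. Every word in $\cV$ contains a member of $\cU(W)$. A good word has at most $k$ positions whose deletion destroys goodness. So for independent $W=X^n$ and $u=X^j$,
\[
\Pb(u\in\cU(W))\le\binom kj\frac{j!}{n^j}\,\Pb(X^{n+k}\text{ is good}).
\]
A random $n$-letter subword of a good word of length $n+k$ is good with probability at least $\binom nk/\binom{n+k}k\ge4^{-k}$. Hence $\Pb(X^{n+k}\text{ is good})\le4^k\Pb(E)$, and $\E\wt(\cU(W))\le(4+4e)^k\Pb(E)$. Choose a $W$ that is no worse than average, and use \eqref{eq:good} and $2^{(d+1)/2}(4+4e)\le e^d$.
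\end{proof}

We now turn to the class $\cF$ and write $Z[x]=\max_{f\in\cF}f[x]$. In Lemmas \ref{lem:mom}--\ref{lem:one} we assume the following rescaled form of \eqref{eq:hyp}:
\begin{equation}\label{eq:norm}
\Pb(Z[X]>10^{-3})\le10^{-3},\qquad\max_{f\in\cF}\Pb(f[X]<-10^{-3})\le10^{-3}.
\end{equation}

\begin{lem}\label{lem:mom}
For every $f\in\cF$ and $l\le n$,
\[
nQ(f^2\wedge1)\le\tfrac1{20},\qquad n|Q\theta_1f|\le\tfrac1{10},\qquad\Pb(|f[X^l]|\le1)\ge\tfrac9{10}.
\]
\end{lem}
\begin{proof}
Let $\phi(\lambda)=Qe^{i\lambda f}$. For $|\lambda|\le1$, \eqref{eq:norm} gives $|\phi(\lambda)^n-1|\le0.005$. By continuity, $\phi$ is the principal $n$th root of $\phi^n$ on this interval, so $n|\phi(\lambda)-1|\le0.006$. Integrating the real part over $[0,1]$ and using $1-\frac{\sin z}z\ge(z^2\wedge1)/7$, we get $nQ(f^2\wedge1)\le0.042$. The imaginary part at $\lambda=1$, with $|\theta_1z-\sin z|\le2(z^2\wedge1)$, gives $n|Q\theta_1f|\le0.09$. By the union bound and Chebyshev's inequality, $\Pb(|f[X^l]|>1)\le0.042+0.042/0.91^2<0.1$.
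\end{proof}

We need a one-sided form of the decomposition theorem for empirical processes, under a hypothesis on probabilities only. The one deep input is the following combination of the Bednorz--Lata{\l}a theorem \cite{BL} and the majorizing measure theorem \cite{T87,Tbook}. Here and below the $\zeta_i$ are independent uniform signs.

\medskip\noindent\textbf{Bernoulli theorem.} \emph{Let $T\subset\mathbb R^n$ be finite with $\E\max_{t\in T}|\sum_i\zeta_it_i|\le b$. Then one can write $t=\alpha(t)+\beta(t)$ for $t\in T$, and find successively finer partitions $\mathcal A_0,\mathcal A_1,\dots$ of $T$ with $|\mathcal A_k|\le2^{2^k}$, such that for all $t\in T$}
\[
\|\alpha(t)\|_1\le Lb,\qquad\sum_{k\ge0}2^{k/2}\varrho_k(t)\le Lb .
\]
\emph{Here $\varrho_k(t)$ is the Euclidean diameter of the image under $\beta$ of the cell of $\mathcal A_k$ containing $t$.}

\medskip
The idea of applying this theorem conditionally on the sample, and then passing from random to deterministic distances, is from \cite{BM,Tbook}. Formulations relative to a prior on the index set appear in \cite{LZ}.

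\begin{lem}\label{lem:dec}
For each $f\in\cF$ there are functions $g_0^f=0,g_1^f,g_2^f,\dots$ with increments $\Delta_j^f=g_j^f-g_{j-1}^f$ and limit $g^f$, and numbers $\ell_j(f)$, such that:
\begin{enumerate}
\item[(i)] $\ell_j(f)$ depends only on the tuple $(g_1^f,\dots,g_j^f)$, and $\sum e^{-\ell_j}\le1$, the sum being over distinct tuples;
\item[(ii)] $|\Delta_j^f|\le3\cdot2^{-j}$ and $\sum_{j\ge1}\big(2^{-j}\ell_j(f)+2^jnQ(\Delta_j^f)^2\big)\le L$;
\item[(iii)] $nQ|\theta_1f-g^f|\le L$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $d_j(f,f')=nQ(4^j(f-f')^2\wedge1)$, and let $\hat d_j(f,f')=(4^j(f-f')^2\wedge1)[X]$ be its empirical version. For a distribution $\pi$ on $\cF$, put
\[
I_j(f)=-\ln\sum_{f'}\pi(f')e^{-d_j(f,f')/2},\qquad
\hat I_j(f)=-\ln\sum_{f'}\pi(f')e^{-\hat d_j(f,f')},
\]
and $\Phi(f)=\sum_{j\ge1}2^{-j}I_j(f)$. Since $0\le I_j\le n/2$, the value $\Phi(f)$ is continuous in $\pi$. By Kakutani's fixed point theorem we may choose $\pi$ so that it is supported on the maximizers of $\Phi$. Steps 1 and 2 find an $f$ in this support with $\Phi(f)\le L$. It follows that $\Phi\le L$ on all of $\cF$.

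\emph{Step 1: choosing a sample.} We have $\E e^{-\hat d_j}\le e^{-d_j/2}$, so $\E e^{I_j-\hat I_j}\le1$ and $\E(I_j-\hat I_j)^+\le1$. Let
\[
\cG=\Big\{f\in\cF:\ f[X]\ge-1,\ \ \sum_{j\ge1}2^{-j}(I_j(f)-\hat I_j(f))^+\le10\Big\}.
\]
Each $f$ lies outside $\cG$ with probability at most $0.101$, so $\pi(\cG)\ge1/2$ with probability at least $0.79$.

Let $X^+$ be the subword of $X$ on which $\zeta_i=1$. Given the signs and $X^+$, Lemma \ref{lem:mom} shows that the remaining letters add at least $-1$ to the maximizing function with probability at least $0.9$. Hence $\Pb(Z[X^+]>2)\le1/900$. We can therefore fix a value of $X$ for which $\pi(\cG)\ge1/2$ and $\Pb_\zeta(Z[X^+]>2)\le1/90$.

Since $\sum_i\zeta_if(X_i)=2f[X^+]-f[X]$, the variable $Y=\max_{f\in\cG}|\sum_i\zeta_if(X_i)|$ satisfies $\Pb_\zeta(Y>5)\le1/45$. The Khinchin--Kahane inequality $\E Y^2\le2(\E Y)^2$ \cite{LO} and the Paley--Zygmund inequality then give $\E_\zeta Y\le10$.

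\emph{Step 2: bounding $\Phi$.} Apply the Bernoulli theorem to the vectors $(f(X_i))_{i\le n}$, $f\in\cG$. Put
\[
k_j(f)=\min\{k\ge0:2^j\varrho_k(f)\le2^{k/2}\},\qquad\chi_j(f)=\sum_i\big(4^j\alpha_i(f)^2\wedge1\big).
\]
Let $A_j(f)$ be the cell of $\mathcal A_{k_j(f)}$ containing $f$. For each $j$ these cells partition $\cG$, and $k_j$ is constant on each of them. For $f'\in A_j(f)$,
\[
\hat d_j(f,f')\le3\big(2^{k_j(f)}+\chi_j(f)+\chi_j(f')\big).
\]
Let $\pi'=\pi(\cdot\mid\cG)$ and let $\E'$ denote the average over $f\sim\pi'$. Since $\sum_k2^{2^k}e^{-2\cdot2^k}\le1$, the partition has entropy at most $2\E'2^{k_j}$ under $\pi'$. Restricting the sum in $\hat I_j(f)$ to $A_j(f)$ and using Jensen's inequality gives
\[
\E'\hat I_j\le\ln2+5\E'2^{k_j}+6\E'\chi_j .
\]
Now $\sum_j2^{-j}\chi_j\le4\|\alpha\|_1\le L$. If $k_j=k\ge1$, then $2^{-j}<2^{-(k-1)/2}\varrho_{k-1}$. Summing a geometric series for each $k$,
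\[
\sum_{j\ge1}2^{-j}2^{k_j}\le1+4\sum_{k\ge0}2^{k/2}\varrho_k\le L .
\]
So $\E'\sum_j2^{-j}\hat I_j\le L$. By the definition of $\cG$ we get $\E'\Phi\le L$, as required.

\emph{Step 3: nets.} Let $\kappa_j(f)=\lceil I_j(f)\rceil+1$. If $\kappa_j(f)=\kappa$, then
\[
\pi\{f':d_j(f,f')\le2\kappa\}\ge e^{-I_j(f)}-e^{-\kappa}\ge e^{-\kappa}.
\]
Among the functions with $\kappa_j=\kappa$, take a maximal set with pairwise values $d_j>8\kappa$. Since $\sqrt{d_j}$ is a metric, the corresponding balls are disjoint, and the set has at most $e^\kappa$ members. Assign to $f$ a member $p_j$ of this set with $d_j(f,p_j)\le8\kappa_j(f)$. Put $p_0=0$, and define
\[
g_j=g_{j-1}+\theta_{3\cdot2^{-j}}(p_j-g_{j-1}).
\]
The sequence $(\kappa_i,p_i)_{i\le j}$ determines $(g_1,\dots,g_j)$. Give it the length $2\sum_{i\le j}\kappa_i$, and let $\ell_j$ be the least length of a sequence producing the given tuple. Then (i) holds, and $\sum_j2^{-j}\ell_j\le4\sum_j2^{-j}\kappa_j\le L$.

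\emph{Step 4: pointwise estimates.} Put $e_j=2^j|f-p_j|$ and $\Psi=\sum_{j\ge0}2^{-j}(e_j^2\wedge1)$. Step 3 and Lemma \ref{lem:mom} give $nQ\Psi\le L$. At a given letter, let $j^*\in\{0,1,\dots,\infty\}$ be the first index with $e_j>1$, so that $2^{-j^*}\le\Psi$. For $j<j^*$ no clipping occurs and $g_j=p_j$. For $1\le j<j^*$ we therefore have
\[
2^j\Delta_j^2\le2\cdot2^{-j}e_j^2+4\cdot2^{-(j-1)}e_{j-1}^2,
\]
while $2^j\Delta_j^2\le9\cdot2^{-j}$ for $j\ge j^*$. Thus $\sum_j2^j\Delta_j^2\le24\Psi$.

Finally, $|\theta_1f-g|\le8\cdot2^{-j^*}\le8\Psi$. For $j^*=0$ this holds because $|g|\le3$. For $j^*\ge1$ we have $\theta_1f=f$, and we compare both $f$ and $g$ with $p_{j^*-1}$, or pass to the limit if $j^*=\infty$. This proves (ii) and (iii).
\end{proof}

The next two lemmas control the tail of the chain and the remainder $f-g^f$.

\begin{lem}\label{lem:chain}
Let $\varphi$ be $1$-Lipschitz, let $J\ge0$ be an integer, and let $a\ge0$. Put $\gamma^f=\varphi(g^f)-\varphi(g_J^f)$. Then $|\gamma^f|\le3\cdot2^{-J}$ and $nQ(\gamma^f)^2\le L2^{-J}$. The set of words $y$ with $|y|\le n$ and $\max_f(\gamma^f-Q\gamma^f)[y]>L+2^{-J}a$ has cost at most $e^{-a}$.
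\end{lem}
\begin{proof}
The first two claims follow from Lemma \ref{lem:dec}(ii) and the Cauchy--Schwarz inequality. For each $j>J$ and each tuple $(g_1,\dots,g_j)$, put $\xi=2^j(\varphi(g_j)-\varphi(g_{j-1}))$. Take the certificate with $P\propto e^\xi Q$ and weight $e^{-\ell_j-j-a}$. The total weight is at most $e^{-a}$. If $y$ is not covered, then by \eqref{eq:gibbs}
\[
2^{-j}(\xi-Q\xi)[y]\le2^{-j}(\ell_j+j+a)+2\cdot2^jnQ\Delta_j^2 .
\]
Sum over $j>J$.
\end{proof}

\begin{lem}\label{lem:rem}
With probability at least $1/2$, we have $\max_f\big((f-g^f)^+\wedge1\big)[X]\le L$.
\end{lem}
\begin{proof}
Let $h^f=(f-g^f)\wedge1$. Lemmas \ref{lem:mom} and \ref{lem:dec}(iii) give $n|Qg^f|\le L$. By Lemma \ref{lem:chain} with $\varphi(z)=-z$, $J=0$ and $a=3$, we have $\min_fg^f[X]\ge-L$ with probability at least $0.95$. With \eqref{eq:norm}, this gives $\max_fh^f[X]\le L$ with probability at least $0.94$.

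For a fixed $f$, with probability at least $0.85$ no letter of $X$ has $|f|>1$ and $|\theta_1f-g^f|[X]\le L$. So there is a universal $b_0$ such that, for each $f$,
\[
\Pb\Big(\max_{f'}h^{f'}[X]\le b_0\ \text{ and }\ (h^f)^-[X]\le b_0\Big)\ge\frac12 .
\]
Apply Lemma \ref{lem:frag} with $M=22$, $b=22b_0$, $\sigma=1$ and $s=24$, viewing $W=X^{22n}$ as $22$ independent blocks. Each fixed $x\in\Omega^n$ with $\max_f(h^f)^+[x]>4b+48$ contains a member of $\cU(W)$ with probability at least $2^{-22}$. By Fubini's theorem and Lemma \ref{lem:concat}, the set of such $x$ has probability at most $2^{22}\E\wt(\cU(W))\le1/2$.
\end{proof}

We now fix the parameters. Let $1/\eps\ge20$ be an integer. Let $B=L_0/\eps^2$, where $L_0$ is a sufficiently large universal constant. Then take $r$ sufficiently large in terms of $\eps$, and finally an integer $k_0$ sufficiently large in terms of $\eps$ and $r$. For $k_0<k<n$ we write
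\[
n'=n-k,\qquad\tau=\frac{2r}k\le\frac12,\qquad a=(1+2\eps)Bk .
\]
We call $P$ \emph{admissible} if $n'D(P\Vert Q)\le a$, and put
\[
\Lambda_k(f)=\max\{n'P\theta_\tau f:P\text{ admissible}\}.
\]
This is the Sanov threshold for the single function $\theta_\tau f$. The next lemma shows that it serves for the whole class at once.

\begin{lem}\label{lem:bounded}
Let $\cE_k$ be the set of words $y$, $n'\le|y|\le n$, for which there is an $f\in\cF$ such that every subword $y'$ of length $n'$ has $(\theta_\tau f)[y']>\Lambda_k(f)+3\eps r$. Then $\cost(\cE_k)\le e^{Lk-a}$.
\end{lem}
\begin{proof}
Choose $J$ with $2^J\le k<2^{J+1}$, so that $2^{-J}a\le4B$. Suppressing the superscript $f$, put
\[
\psi=\theta_\tau g_J,\qquad\gamma=\theta_\tau g-\psi,\qquad\bar\gamma=\gamma-Q\gamma,\qquad\eta=\theta_\tau f-\theta_\tau g .
\]
Then $\theta_\tau f=(\psi+Q\gamma)+\bar\gamma+\eta$. Note that $|\eta|\le2\tau$, $nQ|\eta|\le L$ and $\eta^+\le(f-g)^+\wedge1$.

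We first discard two sets of words $y$, each of cost at most $e^{-a}$. By Lemma \ref{lem:chain}, we may assume that $\bar\gamma[y]\le L+4B$ for all $f$. Since $|\bar\gamma|\le12/k$, every subword $y'$ of length $n'$ then has $\bar\gamma[y']\le\eps r/2$.

Next apply Lemma \ref{lem:frag} to the class of functions $\eta^+$, with
\[
M=\lceil4e^{1+48B/\eps}\rceil,\qquad b=ML,\qquad\sigma=2\tau,\qquad s=\eps k/16,
\]
where $L$ is the constant of Lemma \ref{lem:rem}. By that lemma, $\max_f\eta^+[X^{Mn}]\le b$ with probability at least $2^{-M}$. So some $W$ with this property has
\[
\wt(\cU(W))\le2^{M+1}e^{-3Bk}\le e^{-a}.
\]
As $4b+2\sigma s=4ML+\eps r/2\le\eps r$, we may assume that $\eta^+[y]\le\eps r$ for all $f$.

The same two terms are small under every admissible $P$. By \eqref{eq:gibbs} with $\xi=-2^J\gamma$ and Lemma \ref{lem:chain},
\[
-n'P\bar\gamma\le4B+L\le\eps r/2 .
\]
Now take $\xi=N|\eta|/(2\tau)$ with $N=16B/\eps$. Since $e^\xi-1\le e^N\xi/N$,
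\[
n'P|\eta|\le2\tau a/N+Le^N\le\eps r .
\]
Consequently $n'P(\psi+Q\gamma)\le\Lambda_k(f)+3\eps r/2$ for all admissible $P$.

Let $y\in\cE_k$ be a word that was not discarded, and let $f$ be its witness. Every subword $y'$ of length $n'$ has $(\psi+Q\gamma)[y']>\Lambda_k(f)+3\eps r/2$, and so
\begin{equation}\label{eq:psi}
\psi[y']>\max\{n'P\psi:P\text{ admissible}\}.
\end{equation}
The convex hull of the types of all words of length $n'$ satisfying \eqref{eq:psi} contains no admissible distribution. By Lemma \ref{lem:cert}, one certificate $(P_\psi,e^{-a})$, depending only on $\psi$, covers all these words. Averaging $\ln(P_\psi/Q)[y']\ge a$ over the subwords of $y$ gives $\ln(P_\psi/Q)[y]\ge a|y|/n'\ge a$. So this certificate covers $y$. Finally, $\ell_J(f)\le L2^J\le Lk$ for all $f$, so there are at most $e^{Lk}$ functions $\psi$.
\end{proof}

It remains to compare $\Lambda_k(f)$ with a true quantile. For $1\le k\le n$, let $q_k(f)$ be the largest $q$ with
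\[
\Pb(f[X^{n-k}]\ge q)\ge e^{-Bk}.
\]
Then $q_n(f)=0$, and $q_k(f)\ge-1$ by Lemma \ref{lem:mom}.

\begin{lem}\label{lem:one}
If $k_0<k<n$ and $q_{k-1}(f)\le r$, then $\Lambda_k(f)\le q_{k-1}(f)+12\eps r$.
\end{lem}
\begin{proof}
Write $q=q_{k-1}(f)$. For $l\le n'$, Lemma \ref{lem:mom} and the definition of $q$ give $\Pb(f[X^l]>q+1)\le\frac{10}9e^{-B(k-1)}$. Suppose that $l$ independent draws from a distribution $R$ have $f$-sum exceeding $q+1$ with probability at least $p$. The data processing inequality then gives
\begin{equation}\label{eq:dpi}
pB(k-1)\le lD(R\Vert Q)+1 .
\end{equation}

Let $H=\{f<-\tau\}$ and $\mu=n'Q(H)$. We claim that $\mu\le\eps Bk$. Otherwise put $\beta=\eps Bk/\mu<1$ and
\[
R=\big(1+\beta(Q(H)-\one_H)\big)Q\le2Q .
\]
Bounding $D$ by $\chi^2$, we get $n'D(R\Vert Q)\le\beta^2\mu\le\eps Bk$. By Lemma \ref{lem:mom},
\[
n'R(f^2\wedge1)\le0.1,\qquad n'R\theta_1f\ge\beta\tau\mu-0.2=2\eps Br-0.2\ge r+3 .
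\]
The union bound and Chebyshev's inequality show that \eqref{eq:dpi} applies with $l=n'$ and $p=0.8$. This is a contradiction.

Now suppose that an admissible $P$ has $n'P\theta_\tau f>q+12\eps r$. The right side lies in $(0,2r]$, so $G=\Omega\setminus H$ has $P(G)>0$. Let $R=P(\cdot\mid G)$ and $l=\lfloor(1-5\eps)n'P(G)\rfloor$. We have $P(G)\ln(1/P(G))\le P(H)$ and $\sum_HP\ln(P/Q)\ge P(H)-Q(H)$. Hence $P(G)D(R\Vert Q)\le D(P\Vert Q)+Q(H)$, and
\[
lD(R\Vert Q)\le(1-5\eps)(a+\mu)\le(1-2\eps)Bk .
\]
Since $\theta_\tau f$ is negative on $H$ and at most $1$ everywhere,
\[
lR\theta_\tau f\ge(1-5\eps)(q+12\eps r)-1\ge q+2\eps r-1 .
\]
By \eqref{eq:gibbs} with $\xi=(\theta_\tau f/\tau)^2\in[0,1]$, for which $e^\xi-1\le2\xi$,
\[
lR(\theta_\tau f)^2\le\tau^2Bk+2nQ(f^2\wedge1)\le4r^2B/k+0.1\le1 .
\]
On $G$ we have $f\ge\theta_\tau f$. So by Chebyshev's inequality, \eqref{eq:dpi} applies with $p=1-(2\eps r-2)^{-2}\ge1-\eps$. It gives $(1-\eps)B(k-1)\le(1-2\eps)Bk+1$, which is false for $k>k_0$.
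\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat $\eps$ as above, with $1+16\eps$ in place of $1+\eps$. Multiply $\cF$ by a positive constant so that $nt=r$. If $C\ge1000r$, then $nm\le10^{-3}$, so \eqref{eq:norm} holds. Let $A=\{x\in\Omega^n:Z[x]>r\}$ and $\delta=\Pb(X\in A)$. By Lemma \ref{lem:cert}, we must cover the words $x\in\Omega^n$ with $Z[x]>(1+16\eps)r$ at cost $C\delta$. If $n<k_0$, Lemma \ref{lem:concat} gives $\cost(A)\le\wt(A)\le e^{2k_0}\delta$. So assume $n\ge k_0$.

For $k_0\le k\le n$, let
\[
\cV_k=\{u\in\Omega^k:f[u]+q_k(f)>r\text{ for some }f\in\cF\}.
\]
By the definition of $q_k$, Lemma \ref{lem:few} applies with $p=e^{-Bk}$. It gives a set $\cU_k$ such that every word in $\cV_k$ contains a member of $\cU_k$, and
\[
\wt(\cU_k)\le e^{k/\eps+(1+\eps)Bk}\,\delta .
\]

Take $x$ and $f$ with $f[x]>(1+16\eps)r$. Let $z_1\ge\dots\ge z_n$ be the values of $f$ on $x$, and put $T_k=z_1+\dots+z_k$. All the $T_k$ are positive, since $T_n$ is. Let $k$ be the least index in $[k_0,n]$ with $T_k+q_k(f)>r$. It exists because $q_n(f)=0$. The $k$ letters with the largest values form a word of $\cV_k$. Hence $x$ splits into some $u\in\cU_k$, with $|u|\le k$, and a remaining word $y$. The words $x$ for which $k=k_0$ have cost at most $\wt(\cU_{k_0})$.

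Suppose $k>k_0$. By minimality, $T_{k-1}+q_{k-1}(f)\le r$. It follows that $q_{k-1}(f)\le r$ and $z_k\le(r+1)/(k-1)\le2r/k=\tau$. Therefore
\[
\sum_{i>k}z_i=f[x]-T_{k-1}-z_k>q_{k-1}(f)+16\eps r-1 .
\]
The right side is positive, so $k<n$. By Lemma \ref{lem:one}, the right side is at least $\Lambda_k(f)+3\eps r$. Every subword $y'$ of $y$ of length $n-k$ has
\[
(\theta_\tau f)[y']\ge\sum_{i>k}\theta_\tau z_i\ge\sum_{i>k}z_i ,
\]
so $y\in\cE_k$. By Lemmas \ref{lem:concat} and \ref{lem:bounded}, the words $x$ with $k>k_0$ have total cost at most
\[
\sum_{k_0<k<n}\wt(\cU_k)\cost(\cE_k)\le\delta\sum_{k>k_0}e^{(1/\eps+L-\eps B)k}\le\delta,
\]
by the choice of $B$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
The upper bound is \eqref{eq:union}. For the lower bound we may assume $\eps\le1$ and $\E J_n>0$. Choosing a supporting functional of the gauge at $R-Q$ for each type $R$, we obtain a finite class $\cF$ with $Qf=0$ for all $f\in\cF$ and $Z(R)=\|R-Q\|$ on types. Since $\E(\hat Q_nf)^-=\E(\hat Q_nf)^+\le\E J_n$, Markov's inequality gives \eqref{eq:hyp} with $m=1000\,\E J_n$. Apply Theorem \ref{thm:main} with $t=\max\{v,Cm\}$, and enlarge $C$.
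\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $C$ be the constant of Theorem \ref{thm:main} for $\eps=1$, and let $L=4000C$. Since $\cS_n\le1$, we may assume in both parts that the probability $\delta$ on the right is at most $1/2000$.

For (a), use the class from the previous proof. By symmetry $|\hat Q_nf|\le J_n$, so \eqref{eq:hyp} holds with $m=v$. Take $t=Cv$.

For (b), replace $K$ by the convex hull of the types it contains. This preserves $\delta$ and $\bar Q$. For each type $R\notin\bar Q+L(K-\bar Q)$, separation gives an $f$ with $\bar Qf=0$, $Rf>L$, and $Pf\le1$ on $K$. Let $\cF$ consist of these functions. Given $\hat Q_n\in K$, the variable $1-\hat Q_nf$ is nonnegative with mean $1$. So \eqref{eq:hyp} holds with $m=2000$. Take $t=2000C$, and note that $\Pb(Z(\hat Q_n)>t)\le\delta$.
\end{proof}

\section{Application: dependent samples}

A bound obtained from a cover uses nothing about the sample except Chernoff's inequality. Theorem \ref{thm:ball} therefore transfers tail bounds from independent samples to dependent ones.

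\begin{cor}\label{cor:dep}
Let $Y_1,\dots,Y_n$ be random letters with empirical distribution $\hat R_n$. Suppose that
\begin{equation}\label{eq:laplace}
\E\prod_{i=1}^nh(Y_i)\le\kappa\,(Qh)^n\qquad\text{for all }h:\Omega\to[0,\infty).
\end{equation}
Then for every gauge, every $\eps>0$ and every $v>0$,
\[
\Pb\big(\|\hat R_n-Q\|>(1+\eps)v+C(\eps)\,\E J_n\big)\le\kappa\,C(\eps)\,\Pb(J_n>v).
\]
For a seminorm, also $\Pb(\|\hat R_n-Q\|>Lv)\le\kappa L\,\Pb(J_n>v)$.
\end{cor}
\begin{proof}
By \eqref{eq:laplace} with $h=P/Q$ and Markov's inequality, a certificate $(P,w)$ covers $(Y_1,\dots,Y_n)$ with probability at most $\kappa w$. So $\Pb(\hat R_n\in A)\le\kappa\,\cS_n(A)$ for every $A$, by Lemma \ref{lem:cert}. Now apply Theorems \ref{thm:ball} and \ref{thm:convex}(a).
\end{proof}

With $\kappa=1$ and $Q=\E\hat R_n$, condition \eqref{eq:laplace} is the entropic independence of Anari et al.\ \cite{AJKPV}. As they observed, it holds whenever the left side is a log-concave function of $h$. Indeed, its $n$th root is then concave and lies below the tangent plane at $h\equiv1$. This covers uniform spanning trees, determinantal samples of fixed size, and uniformly random bases of any matroid \cite{AOV,BH}.

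For sampling without replacement, Hoeffding \cite{Hoe} proved an exact comparison of convex moments. For matroid bases, the matrix Chernoff bound is known with its classical constants \cite{Erc}. A comparison theorem for subgaussian vectors, with a constant dilation, is given in \cite{vH}. Corollary \ref{cor:dep} applies to every norm and every tail level simultaneously. Any tail bound for independent samples, such as those of \cite{T96,Bou}, carries over with its deviation term multiplied by only $1+\eps$, up to a constant prefactor and a constant multiple of $\E J_n$.

For the $L_1$ norm, McDiarmid's inequality \cite{McD} gives $\Pb(J_n>\E J_n+v)\le e^{-nv^2/2}$. Hence every sample satisfying \eqref{eq:laplace} obeys
\[
\Pb\big(\|\hat R_n-Q\|_1>(1+\eps)v+C'(\eps)\,\E J_n\big)\le\kappa\,C'(\eps)\,e^{-nv^2/2}
\]
on an alphabet of any size. By \cite{BHK}, the constant $1/2$ in the exponent cannot be improved even for independent samples.

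\end{document}
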